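# A short proof of the hyperbolicity criterion for the nonlocal Chafee–Infante equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrieta, Carvalho, Moreira and Valero classified the equilibria of $u_t=a(\|u_x\|^2)u_{xx}+\nu f(u)$ and determined which of them are hyperbolic. We prove their theorem from elementary ODE theory, under weaker hypotheses on $f$ and without assuming any result on the Chafee–Infante equation. One count of zeros and the action–period identity give the branches of equilibria. The hyperbolicity criterion and the Morse index then follow from a factorization $L=L_0(\mathrm{Id}-\kappa P)$ of the linearization, where $P$ is a projection of rank one.

## 1. The theorem

Consider
$$
u_t=a(\|u_x\|^2)u_{xx}+\nu f(u)\quad\text{on }(0,\pi),\qquad u(0,t)=u(\pi,t)=0. \tag{1}
$$
Here $\nu>0$, the function $a:[0,\infty)\to[m,M]\subset(0,\infty)$ is $C^1$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(0,\pi)$. We assume
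$$
f\in C^1(\mathbb R),\quad f(0)=0,\quad f'(0)=1,\quad f'(u)<\frac{f(u)}u\ \ (u\ne0),\quad \limsup_{|u|\to\infty}\frac{f(u)}u<0. \tag{H}
$$
In [1] it is assumed that $f\in C^2$ and $uf''(u)<0$ for $u\neq0$. This implies $f'(u)<f(u)/u$ by the mean value theorem, so (H) covers the setting of [1].

The time change $d\tau=a(\|u_x\|^2)\,dt$ turns (1) into the semilinear equation
$$
w_\tau=w_{xx}+\frac{\nu f(w)}{a(\|w_x\|^2)}, \tag{2}
$$
which has the same orbits. Its linearization at an equilibrium $\phi$ with $\|\phi'\|^2=r$ is
$$
Lv=v''+\frac{\nu f'(\phi)}{a(r)}\,v-\frac{2\nu a'(r)}{a(r)^2}\,(\phi',v')\,f(\phi),\qquad v\in D=H^2\cap H^1_0. \tag{3}
$$
Since $a(r)(\phi',v')=\nu(f(\phi),v)$, the operator $L$ is self-adjoint with compact resolvent. As in [1, §4], $\phi$ is *hyperbolic* if $0\notin\sigma(L)$, that is, if $\ker L=0$. Its *Morse index* is the number of positive eigenvalues of $L$, counted with multiplicity.

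**Theorem.** *Assume* (H). *For each $j\ge1$ there are continuous functions $c_j^\pm:[0,\infty)\to(0,1/j^2]$, independent of $a$ and $\nu$, with the following properties. Fix a sign and write $c=c_j^\pm$.*

**(i)** *The function $c$ is strictly decreasing, $c(0)=1/j^2$, and $c(r)\to0$ as $r\to\infty$. On $(0,\infty)$ it is $C^1$, with $-2c(r)/r<c'(r)<0$.*

**(ii)** *For $r>0$, problem* (1) *has an equilibrium $\phi$ with $j-1$ zeros in $(0,\pi)$, $\pm\phi'(0)>0$ and $\|\phi'\|^2=r$ if and only if $a(r)=\nu c(r)$. This equilibrium is unique.*

**(iii)** *It is hyperbolic if and only if $a'(r)\ne\nu c'(r)$. Otherwise $\dim\ker L=1$.*

**(iv)** *Its Morse index is $j-1$ if $a'(r)\ge\nu c'(r)$, and $j$ if $a'(r)<\nu c'(r)$.*

The introduction of [1] also defines a dynamical notion, *strict hyperbolicity*. In Section 3 we check that hyperbolic equilibria have this property. We also show by an example that the converse fails. The "only if" in (iii) must therefore be read in the spectral sense, which is the sense in which [1] proves it.

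### Previous work

Chafee and Infante [6] treated constant $a$. For nondecreasing $a$, the equilibria were found in [9] for odd $f$, and in [4] without oddness. Carvalho and Moreira [5] proved hyperbolicity for nondecreasing $a$ and odd $f$. The general result is due to Arrieta, Carvalho, Moreira and Valero [1, Theorem 1.4], who also computed the Morse index of the hyperbolic equilibria [1, Theorem 4.3]. Theirs is the only proof I know.

### What is new

The main contribution is a proof that removes the inputs on which [1] rests.

| Needed in [1] | Used here |
|---|---|
| The Chafee–Infante classification and the monotonicity of singular time-map integrals, quoted from [6], followed by a proof of nondegeneracy | The phase portrait and one count of zeros (Steps 1 and 2) |
| Smoothness of the branch, by a fixed-point or compactness argument in $H^1_0$ | An explicit formula for the branch (Step 3) |
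| Monotonicity of the norm along the branch, from [4, Lemma 5] and the time maps | The identity $I'=pT$ (Step 3) |
| Two kernel computations and, for the index, the spectral theory of nonlocal operators in [7] | One factorization (Steps 4 and 5) |

Beyond basic ODE and spectral theory, the proof of (i)–(iii) uses only Sturm's comparison theorem. Part (iv) also uses his oscillation theorem. The weaker hypothesis (H), the strict bounds on $c'$ and the index in the degenerate case come at no extra cost.

The functions $c_j^\pm$, and the idea of differentiating the branch in $r$, come from [1]. The individual tools are classical. Comparing the variational equation with a solution and its derivative is standard in stability theory [8, §5.3]. The identity $I'=pT$ is the action–period relation of mechanics [2]. Reading an index from the slope of a branch is in the spirit of Maddocks [10]. For the role of the monotonicity of $f(u)/u$ in counting solutions, see Berestycki [3].

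## 2. Proof

We use Sturm's theorems in the following form, with continuous coefficients [11, Chapter 5].

**Comparison.** Let $v''+q_1v=0$ and $w''+q_2w=0$, with $v,w\not\equiv0$ and $q_1\le q_2$. Then $w$ vanishes strictly between any two consecutive zeros of $v$, unless $q_1=q_2$ and $w$ is a multiple of $v$ between them.

**Oscillation.** Let $v''+qv=0$ and $v(0)=0\ne v'(0)$. Then the number of zeros of $v$ in $(0,\pi)$ equals the number of positive Dirichlet eigenvalues of $\partial_x^2+q$ on $(0,\pi)$.

The substitution $u\mapsto-u$ replaces $f(u)$ by $-f(-u)$, which also satisfies (H). So we fix $j$ and treat only the sign $+$.

### Step 1. Shooting

Let $U(y,p)$ solve
$$
U_{yy}+f(U)=0,\qquad U(0,p)=0,\quad U_y(0,p)=p.
$$
Both $U$ and $U_y$ are $C^1$ in $(y,p)$. With $F(u)=\int_0^uf$, we have
$$
U_y^2+2F(U)=p^2. \tag{4}
$$
By (H), $f(u)/u$ decreases strictly from $1$ to negative values as $u$ moves away from $0$ in either direction. So $f$ has exactly three zeros $z_-<0<z_+$, and $F(z_\pm)$ is the maximum of $F$ on the corresponding half-line.

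Suppose $U$ leaves $0$ with speed $p>0$ towards $z\in\{z_-,z_+\}$. By (4) there are three cases.

- If $p^2<2F(z)$, then $U$ turns before reaching $z$, at a point where $f\ne0$, and returns to $0$ with speed $p$.
- If $p^2=2F(z)$, then $U$ tends monotonically to $z$ as $y\to\infty$.
- If $p^2>2F(z)$, then $U$ never turns.

Hence $U(\cdot,p)$ has a $j$-th positive zero $T(p)$ exactly when $p<p_*$, where $p_*^2=2F(z_+)$ if $j=1$, and $p_*^2=2\min F(z_\pm)$ if $j\ge2$. All zeros are simple, so $T$ is $C^1$ on $(0,p_*)$. Moreover,
$$
T(p)\to j\pi\ \text{ as }p\downarrow0,\qquad T(p)\to\infty\ \text{ as }p\uparrow p_*. \tag{5}
$$
Indeed, in $C^1$ on bounded intervals, $U(y,p)/p\to\partial_pU(y,0)=\sin y$ as $p\downarrow 0$, and $U(\cdot,p)\to U(\cdot,p_*)$ as $p\uparrow p_*$. Both limits have only simple zeros, and the second has fewer than $j$ zeros in $(0,\infty)$.

### Step 2. One count of zeros

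Fix $p\in(0,p_*)$ and write $T=T(p)$. The function $Z=\partial_pU(\cdot,p)$ solves
$$
Z_{yy}+f'(U)Z=0,\qquad Z(0)=0,\quad Z_y(0)=1.
$$
We claim that
$$
Z\text{ has exactly }j-1\text{ zeros in }(0,T),\text{ and }Z(T)\neq0. \tag{6}
$$

*Lower bound.* The function $U_y$ solves the same equation as $Z$. It is not proportional to $Z$, because $U_y(0)\ne0$. By Rolle's theorem it has at least $j$ zeros in $(0,T)$. By comparison, $Z$ has at least $j-1$ zeros in $(0,T)$.

*Upper bound.* The function $U$ solves $U_{yy}+qU=0$, where $q=f(U)/U$, and $q=1$ at the zeros of $U$. By (H), $q>f'(U)$ except at those zeros. So $U$ vanishes strictly between any two zeros of $Z$. Since $Z(0)=0$ and $U$ has only $j-1$ zeros in $(0,T)$, the function $Z$ has at most $j-1$ zeros in $(0,T]$.

This proves (6). It follows that $Z(T)$ has the sign $(-1)^{j-1}$, whereas $U_y(T)=(-1)^jp$. Differentiating $U(T(p),p)=0$ gives
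$$
T'(p)=-\frac{Z(T)}{U_y(T)}>0. \tag{7}
$$

### Step 3. The branch: proof of (i) and (ii)

Let $I(p)=\int_0^{T(p)}U_y^2\,dy$. Differentiating (4) in $p$ gives $U_yZ_y-U_{yy}Z=p$, that is, $2U_yZ_y=p+(U_yZ)_y$. Therefore
$$
I'(p)=p^2T'+pT+U_y(T)Z(T)=pT>0,
$$
because $U_y(T)Z(T)=-p^2T'$ by (7). Also $0<I\le p^2T$ by (4). With (5) and (7), this shows that
$$
R(p)=T(p)I(p)/\pi
$$
has positive derivative and maps $(0,p_*)$ onto $(0,\infty)$. For $r>0$ put $p=R^{-1}(r)$ and define
$$
c(r)=\frac{\pi^2}{T(p)^2},\qquad \phi_r(x)=U\Big(\frac{T(p)}{\pi}\,x,\;p\Big). \tag{8}
$$
Set $c(0)=1/j^2$.

By (5) and (7), $c$ is continuous at $0$, tends to $0$ at infinity, and is $C^1$ with $c'<0$ on $(0,\infty)$. The function $r^2c(r)=I(p)^2$ has positive derivative, so $c'>-2c/r$. This proves (i).

The function $\phi_r$ vanishes at $0$ and $\pi$, has $j-1$ zeros in between, and satisfies $\phi_r'(0)>0$. By scaling,
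$$
\phi_r''+\frac{f(\phi_r)}{c(r)}=0,\qquad \|\phi_r'\|^2=\frac{T(p)I(p)}\pi=r. \tag{9}
$$
So $\phi_r$ is an equilibrium if $a(r)=\nu c(r)$.

Conversely, let $\phi$ be an equilibrium as in (ii), and put $d=a(r)/\nu$. Then $\phi(\sqrt d\,y)=U(y,p)$ with $p=\sqrt d\,\phi'(0)$, and the $j$-th positive zero of this function is $\pi/\sqrt d$. Thus $p<p_*$ and $T(p)=\pi/\sqrt d$, which gives $\phi=\phi_{R(p)}$ and $d=c(R(p))$. Taking norms gives $R(p)=r$. This proves (ii).

### Step 4. The factorization: proof of (iii)

Let $a(r)=\nu c(r)$ and $\phi=\phi_r$. From now on $c$, $c'$ and $a'$ are evaluated at $r$. Formula (3) becomes
$$
Lv=L_0v-\frac{2a'}{\nu c^2}\,(\phi',v')\,f(\phi),\qquad\text{where}\quad L_0v=v''+\frac{f'(\phi)}{c}\,v.
$$
Every solution of $L_0v=0$ with $v(0)=0$ is a multiple of $Z(Tx/\pi)$. Since $Z(T)\ne0$, the operator $L_0$ is injective on $D$.

By (8), the map $r\mapsto\phi_r$ is $C^1$ with values in $C^1[0,\pi]$. By (9), it is then $C^1$ with values in $C^2[0,\pi]$. So $\psi=\partial_r\phi_r$ lies in $D$, and differentiating (9) in $r$ gives
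$$
L_0\psi=\frac{c'}{c^2}\,f(\phi),\qquad 2(\phi',\psi')=1. \tag{10}
$$
The second identity says that $Pv=2(\phi',v')\psi$ is a projection of $D$ onto the line $\mathbb R\psi$. The first says that
$$
\boxed{\,L=L_0(\mathrm{Id}-\kappa P),\qquad \kappa=\frac{a'(r)}{\nu c'(r)}.\,} \tag{11}
$$
Hence $\ker L=\ker(\mathrm{Id}-\kappa P)$. This kernel is $0$ if $\kappa\ne1$, and $\mathbb R\psi$ if $\kappa=1$. This proves (iii), and with it Theorem 1.4 of [1].

### Step 5. The Morse index: proof of (iv)

Write $v\in D$ as $v=s\psi+h$ with $s\in\mathbb R$ and $h\in\ker P$. Since $(f(\phi),v)=c\,(\phi',v')$ for all $v\in D$, identities (10) give $(L_0\psi,h)=0$ and $(L_0\psi,\psi)=c'/(2c)<0$. By (11),
$$
(Lv,v)=(L_0h,h)+(\kappa-1)\frac{|c'|}{2c}\,s^2. \tag{12}
$$
The Morse index is the largest dimension of a subspace of $D$ on which this form is positive definite. Let $n$ be the corresponding number for the form $(L_0h,h)$ on $\ker P$.

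- If $\kappa\le1$, the index is $n$, because $v\mapsto h$ maps each positive subspace injectively onto a positive subspace of $\ker P$.
- If $\kappa>1$, the index is $n+1$, because we can adjoin $\psi$, and $\ker P$ has codimension one.

The same computation with $\kappa=0$ shows that $L_0$ has exactly $n$ positive eigenvalues. By (6) and the oscillation theorem, $n=j-1$. Finally, $\kappa>1$ means $a'<\nu c'$, because $c'<0$. ∎

**Remark.** Parts (i)–(iv) give two tests that need no knowledge of $c$. If $a'(r)\ge0$, the equilibrium is hyperbolic with index $j-1$. If $ra'(r)+2a(r)\le0$, it is hyperbolic with index $j$.

## 3. Strict hyperbolicity

An equilibrium $\phi$ is *strictly hyperbolic* ([5] and [1, Definition 1.2]) if two conditions hold. First, $\{\phi\}$ is an isolated invariant set. Second, near $\phi$, its local stable and unstable sets are Lipschitz graphs, with constants less than $1$, over complementary closed subspaces $X_s$ and $X_u$ of $H^1_0$.

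### Hyperbolic equilibria are strictly hyperbolic

As in [1, 5], this follows from the general saddle-point theorem [8, §5.2], which we recall.

> Let $N:H_0^1\to L^2$ be $C^1$, and let $\phi$ be an equilibrium of $w_\tau=w_{xx}+N(w)$ whose linearization has no spectrum on the imaginary axis. Then there are local graphs $W^s$ and $W^u$ through $\phi$, over the stable and unstable spectral subspaces, with arbitrarily small Lipschitz constants. Every forward (backward) half-orbit that stays close enough to $\phi$ lies in $W^s$ (in $W^u$). Every point of $W^s$ (of $W^u$) starts a forward (backward) half-orbit satisfying $\|w(\tau)-\phi\|_{H^1_0}\le Ce^{-\beta|\tau|}\|w(0)-\phi\|_{H^1_0}$, with fixed $C,\beta>0$.

The nonlinearity in (2) is $C^1$ from $H^1_0$ to $L^2$, and $\sigma(L)$ is real. So $0\notin\sigma(L)$ implies strict hyperbolicity for (2). Since $m\le d\tau/dt\le M$, equations (1) and (2) have the same forward and backward half-orbits. Hence $a'(r)\ne\nu c'(r)$ implies that $\phi$ is strictly hyperbolic for (1).

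### The converse fails

Take $f(u)=u-u^3$ and $\nu=1$, and write $c=c_1^+=c_1^-$. Choose a smooth function $\chi:[0,1]\to[\frac13,\frac23]$ that is constant near $1$, has $\frac12$ as its only fixed point, and satisfies $\chi'(\frac12)=1$. Then $a=\chi\circ c$ is an admissible coefficient.

For $j\ge2$ we have $c_j^\pm\le\frac14<a$. By (ii), the only equilibria are therefore $0$ and $\pm\phi$, where $\phi=\phi_r$ and $c(r)=\frac12$. Since $a'(r)=c'(r)$, we have $0\in\sigma(L)$ at $\phi$.

Now consider the Lyapunov function
$$
V(u)=\frac12\int_0^{\|u'\|^2}a(s)\,ds-\int_0^\pi F(u)\,dx,
$$
which satisfies $\frac{d}{dt}V=-\|u_t\|^2$ along (1). It is even and coercive. Also $\inf V<0$, because $a(0)<1$ gives $V(\varepsilon\sin x)<0$ for small $\varepsilon\neq0$.

Every minimizing sequence has a subsequence that converges weakly in $H^1_0$ and uniformly. The first term of $V$ increases strictly with the norm, so the limit is a minimizer and the convergence is strong. The minimizers are nonzero equilibria, hence exactly $\pm\phi$.

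It follows that the infimum of $V$ on any small sphere about $\phi$ exceeds $V(\phi)$, so $\phi$ is stable. By LaSalle's principle [8, §4.3], the limit sets of bounded half-orbits consist of equilibria. Thus nearby forward orbits converge to $\phi$. A backward orbit that stays near $\phi$ also converges to $\phi$. Along it $V\le V(\phi)=\min V$, so it is constant.

Hence $\phi$ is strictly hyperbolic, with $X_s=H^1_0$ and $X_u=\{0\}$, although $a'(r)=\nu c'(r)$.
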